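\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[The Yamabe problem twisted by a connection]{A sharp curvature threshold for the Yamabe problem twisted by a connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find minimizers for the Yamabe problem twisted by a metric connection with curvature $F$, provided $n\ge6$ and $|Fe|^2<\frac{n-2}{12(n-1)}|W|^2$ for some unit vector $e$ of the bundle, $W$ being the Weyl tensor. This constant is optimal on every manifold of positive type. On such manifolds, strong nowhere vanishing magnetic fields rule out minimizers in every dimension.
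\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, with scalar curvature $R_g$. Put $a_n=\frac{n-2}{4(n-1)}$ and $2^*=\frac{2n}{n-2}$. The Yamabe problem is solved by minimizing
\[
\E_g(u)=\int_M\big(|\nabla u|^2+a_nR_gu^2\big)\,dv_g
\]
under the constraint $\|u\|_{2^*}=1$. The infimum $Y(g)$ is at most the Euclidean Sobolev constant $S$, and it is attained whenever $Y(g)<S$ (Yamabe \cite{Y}, Trudinger \cite{T}, Aubin \cite{A}). Aubin obtained the strict inequality when $n\ge6$ and the Weyl tensor $W$ is nonzero at one point. Schoen \cite{S} treated the other non-spherical cases.

The conformal Laplacian remains conformally covariant when it is coupled to a connection. Let $E\to M$ be a real vector bundle with a fibre metric, and let $D$ be a metric connection on $E$ with curvature $F$. The \emph{twisted Yamabe equation} is
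\begin{equation}\label{eq}
D^*Du+a_nR_gu=\lambda|u|^{\frac4{n-2}}u\quad\text{in }M,
\end{equation}
where $u$ is a section of $E$ and $\lambda$ is a constant. On the set where a solution does not vanish, $s=u/|u|$ is a harmonic unit section for the metric $\tilde g=|u|^{\frac4{n-2}}g$, and $a_nR_{\tilde g}+|Ds|^2_{\tilde g}=\lambda$. The main example is the magnetic one: $E=M\times\mathbb C$ and $D=d+iA$, where $A$ is a real $1$-form and $dA$ is the magnetic field.

Least energy solutions of \eqref{eq} are the minimizers of the conformal invariant
\[
Y(g,D)=\inf_{u\ne0}\frac{\E_{g,D}(u)}{\|u\|_{2^*}^2},\qquad
\E_{g,D}(u)=\int_M\big(|Du|^2+a_nR_g|u|^2\big)\,dv_g .
\]
In the magnetic case we write $Y(g,A)$ and $\E_{g,A}$.

In $\R^n$ the critical magnetic problem was studied by Esteban and Lions \cite{EL} and by Arioli and Szulkin \cite{AS}. It is shown in \cite{AS} that the magnetic Sobolev constant is never attained if the field is not identically zero. Minimizers are recovered there, for $n\ge4$, by adding a potential which is negative somewhere. In \eqref{eq} the potential is dictated by conformal invariance, so the field can only be compensated by the geometry. This leads to the following question.
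\begin{itemize}
\item[(Q)] \emph{For which curvatures $F$ does Aubin's theorem remain true?}
\end{itemize}
We determine the exact pointwise threshold. In an orthonormal frame, and for $e\in E_q$, set
\[
|W|^2=\sum_{i,j,k,l}W_{ijkl}^2,\qquad |Fe|^2=\sum_{i,j}|F_{ij}e|^2,\qquad c_n=\frac{n-2}{12(n-1)} .
\]
In the magnetic case $|Fe|^2=|dA|^2=\sum_{i,j}(\nabla_iA_j-\nabla_jA_i)^2$ for every unit vector $e$. We say that $(M,g)$ is of positive type if $Y(g)>0$.

\begin{thm}\label{t1}
Let $n\ge6$. Assume that there are $q\in M$ and a unit vector $e\in E_q$ such that
\begin{equation}\label{cond}
|Fe|^2<c_n|W(q)|^2 .
\end{equation}
Then $Y(g,D)<S$ and $Y(g,D)$ is attained. In particular, \eqref{eq} has a nontrivial solution with $\lambda=Y(g,D)$.
\end{thm}

\begin{thm}\label{t2}
Let $n\ge6$ and let $(M,g)$ be of positive type. For every $q\in M$ and every number $\beta>c_n|W(q)|^2$ there is a smooth real $1$-form $A$ with $|dA(q)|^2=\beta$ such that $Y(g,A)=S$ and the infimum is not attained.
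\end{thm}

\begin{thm}\label{t3}
Let $(M,g)$ be of positive type and let $A$ be a smooth real $1$-form. Assume that $dA\ne0$ everywhere if $n\ge6$, and that $dA\neq0$ almost everywhere if $n\le5$. Then for all large $t$
\[
\int_M\big(|du+itAu|^2+a_nR_g|u|^2\big)\,dv_g>S\|u\|_{2^*}^2\qquad\text{for all }u\in H^1(M,\mathbb C)\setminus\{0\}.
\]
Consequently $Y(g,tA)=S$ and the infimum is not attained.
\end{thm}

Some remarks are in order.
\begin{itemize}
\item[(1)] Condition \eqref{cond} is conformally invariant. For the trivial connection on $M\times\R$, Theorem \ref{t1} is Aubin's theorem. By Theorem \ref{t2}, the constant $c_n$ cannot be increased at any point where $W\ne0$ on any manifold of positive type.

\item[(2)] The change of hypothesis at $n=6$ in Theorem \ref{t3} is necessary. If $n\ge6$ and $dA$ vanishes at a single point where $W\ne0$, then Theorem \ref{t1} gives a minimizer for every $t$.

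\item[(3)] Theorem \ref{t3} is a Sobolev inequality with the Euclidean constant and no remainder. Without a field, Hebey and Vaugon \cite{HV} proved such an inequality with a remainder $C\|u\|_2^2$. For $n\ge6$, Li and Ricciardi \cite{LR} reduced the remainder to $C\|u\|_{2n/(n+2)}^2$. Here the field takes the place of the remainder.

\item[(4)] Theorem \ref{t1} uses Aubin's test functions, in the form given by Lee and Parker \cite{LP}. The converse is harder, because it concerns arbitrary functions, which may have zeros, and fields which are not uniformly bounded. We handle it by sharpening the commutator estimate of Avron, Herbst and Simon \cite{AHS} and testing it with a weight for which the bubble is extremal.

\item[(5)] Condition \eqref{cond} is not necessary for existence. Indeed, if $Y(g)<S$, then $Y(g,tA)<S$ for small $t$. We do not decide the case of equality in \eqref{cond}, nor whether \eqref{eq} has non-minimizing solutions in the setting of Theorems \ref{t2} and \ref{t3}. We know of no earlier treatment of (Q).
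\end{itemize}

Section \ref{s2} introduces the bubbles. In Section \ref{s3} we show that a concentrating function of low energy is very close to a bubble. In Section \ref{s4} we estimate the contribution of the connection from above and from below. The theorems are proved in Section \ref{s5}, and two routine lemmas are proved in the Appendix.

\section{Preliminaries and variational setting}\label{s2}

\begin{nota}
Repeated indices are summed. For $2$-forms we put $\langle\Xi,\Xi'\rangle=\sum_{i,j}\Xi_{ij}\Xi'_{ij}$ in an orthonormal frame. We write $L_g=-\Delta_g+a_nR_g$. If $(M,g)$ is of positive type, then $\|\phi\|=\E_g(\phi)^{1/2}$ is an equivalent norm on $H^1(M)$. The Euclidean bubbles are
\[
U(y)=(1+|y|^2)^{-\frac{n-2}2},\qquad U_\delta(y)=\delta^{-\frac{n-2}2}U(y/\delta).
\]
They solve $-\Delta U_\delta=n(n-2)U_\delta^{2^*-1}$. With $K=\int_{\R^n}U^{2^*}$ we have
\[
\int_{\R^n}|\nabla U|^2=n(n-2)K=SK^{2/2^*}.
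\]
\end{nota}

We split the energy into a scalar part and the contribution of the connection:
\begin{equation}\label{split}
\E_{g,D}(u)=\E_g(|u|)+X_D(u),\qquad X_D(u)=\int_M\big(|Du|^2-\big|\nabla|u|\big|^2\big)\,dv_g .
\end{equation}
By Kato's inequality, $X_D(u)\ge0$. In the magnetic case we write $X_A$. The usual compactness criterion holds for sections.

\begin{lem}\label{att}
If $Y(g,D)<S$, then $Y(g,D)$ is attained.
\end{lem}

The proof is given in the Appendix.

\begin{rem}\label{cnc}
We use the conformal normal coordinates of \cite[Theorem 5.1]{LP}, with smooth dependence on the base point as in \cite{EPV}. There are $r_0>0$ and metrics $g_q=\Lambda_q^{\frac4{n-2}}g$, depending smoothly on $q\in M$, with $\Lambda_q(q)=1$ and the following property. In $g_q$-normal coordinates $y$ centred at $q$, for $|y|\le2r_0$ and uniformly in $q$,
\[
\det g_q=1+O(|y|^{2n}),\qquad R_{g_q}=O(|y|^2),\qquad \partial_i\partial_iR_{g_q}(0)=-\tfrac16|W(q)|^2 .
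\]
\end{rem}

Fix a smooth radial cutoff $\chi$, with $0\le\chi\le1$, equal to $1$ for $|y|\le r_0$ and supported in $|y|<2r_0$. Define
\[
B_{q,\delta}=\Lambda_q\,\chi\,U_\delta,\qquad \mu(\delta)=\int_{\R^n}\chi^2|y|^2U_\delta^2\,dy .
\]
As $\delta\to0$, the quantity $\mu(\delta)$ is comparable to $\delta^{n-2}$ if $n\le5$, to $\delta^4|\log\delta|$ if $n=6$, and to $\delta^4$ if $n\ge7$. On any fixed annulus $U_\delta^2=O(\delta^{n-2})$. Splitting the integral at a small radius therefore gives
\begin{equation}\label{tail}
\delta^{n-2}=o(\mu),\qquad\int_{|y|<2r_0}|y|^3U_\delta^2\,dy=o(\mu)\qquad\text{if }n\ge6 .
\end{equation}

\begin{lem}\label{bub}
Let $B=B_{q,\delta}$ and $\mathcal R=L_gB-n(n-2)B^{2^*-1}$. As $\delta\to0$, uniformly in $q$, we have $\int_MB^{2^*}dv_g=K+O(\delta^n)$. If $n\ge6$, then
\[
\E_g(B)=n(n-2)K-\frac{c_n}{4n}|W(q)|^2\mu+o(\mu),\qquad\|\mathcal R\|^2_{\frac{2n}{n+2}}=o(\mu).
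\]
If $n\le5$, then $\E_g(B)=n(n-2)K+O(\mu)$ and $\|\mathcal R\|^2_{\frac{2n}{n+2}}=O(\mu)$.
\end{lem}

This lemma is also proved in the Appendix.

\section{Reduction to a single bubble}\label{s3}

This section concerns real functions only. We follow the method of Bahri and Coron \cite{BC} and use two classical facts.

The first is the theorem of Lions \cite{L}, combined with the Aubin--Talenti classification. If $v_j\ge0$ on $\R^n$, $\int v_j^{2^*}\to K$ and $\int|\nabla v_j|^2\to n(n-2)K$, then $\|\nabla(v_j-U_{\delta_j}(\cdot-y_j))\|_2\to0$ for suitable $\delta_j$ and $y_j$.

The second is a spectral gap, see \cite{BE}. Let $z_0=\frac{n-2}2U+y\cdot\nabla U$ and $z_l=\partial_lU$ for $1\le l\le n$. The functions $U,z_0,\dots,z_n$ are pairwise orthogonal in $L^2(U^{2^*-2}dy)$. If $\psi\in\dot H^1(\R^n)$ is orthogonal to all of them in this space, then
\begin{equation}\label{gap}
\int_{\R^n}|\nabla\psi|^2\ge(n+2)(n+4)\int_{\R^n}U^{2^*-2}\psi^2 .
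\end{equation}

\begin{prop}\label{red}
Let $(M,g)$ be of positive type. Let $\rho_j\ge0$ satisfy
\[
\int_M\rho_j^{2^*}dv_g=K,\qquad\E_g(\rho_j)\le S\|\rho_j\|_{2^*}^2,\qquad\rho_j\rightharpoonup0\ \text{ in }H^1(M).
\]
Then, along a subsequence, there are $\alpha_j\to1$, $q_j\to q_0$ and $\delta_j\to0$ such that, with $\mu_j=\mu(\delta_j)$,
\begin{equation}\label{dec}
\rho_j=\alpha_j(B_{q_j,\delta_j}+\phi_j),\qquad\|\phi_j\|^2=O(\mu_j).
\end{equation}
Moreover $\E_g(\rho_j)-S\|\rho_j\|_{2^*}^2\ge-C\mu_j$. If $n\ge6$, then more precisely
\begin{equation}\label{low}
\E_g(\rho_j)-S\|\rho_j\|_{2^*}^2\ge-\frac{c_n}{4n}|W(q_0)|^2\mu_j-o(\mu_j).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: choice of the parameters.} Since $\rho_j\to0$ in $L^2$, we have $\int_M|\nabla\rho_j|^2\le SK^{2/2^*}+o(1)$. By the concentration-compactness lemma of \cite{L}, along a subsequence the measures $\rho_j^{2^*}dv_g$ and $|\nabla\rho_j|^2dv_g$ concentrate at one point. We cut off near that point and apply Lions' theorem in normal coordinates. This gives $q_j'$ and $\delta_j'\to0$ with $\|\rho_j-B_{q_j',\delta_j'}\|\to0$.

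Let $Z_{-1}=B_{q,\delta}$. For $0\le l\le n$ let $Z_l=\Lambda_q\chi\,\delta^{-\frac{n-2}2}z_l(y/\delta)$, where the coordinates $y$ are taken with respect to a fixed local orthonormal frame. Write $\delta=\delta_j'e^\tau$ and $q=\exp_{q_j'}(\delta_j'\zeta)$, and consider the continuous maps
\[
(\alpha,\tau,\zeta)\longmapsto\Big(\int_M\big(\alpha^{-1}\rho_j-B_{q,\delta}\big)B_{q,\delta}^{2^*-2}Z_l\,dv_g\Big)_{-1\le l\le n}\in\R^{n+2}.
\]
Near $(1,0,0)$ they converge uniformly to the analogous map on $\R^n$, in which $\rho_j$ is replaced by $U$. That map vanishes at $(1,0,0)$. Its differential there is diagonal and invertible, by the orthogonality of $U,z_0,\dots,z_n$. By the Brouwer degree, our maps have zeros which tend to $(1,0,0)$. Thus $\rho_j=\alpha_j(B_j+\phi_j)$, with $B_j=B_{q_j,\delta_j}$, $\|\phi_j\|\to0$ and
\begin{equation}\label{orth}
\int_MB_j^{2^*-2}Z_l\,\phi_j\,dv_g=0,\qquad-1\le l\le n .
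\end{equation}

\emph{Step 2: coercivity.} We claim that
\begin{equation}\label{coer}
n(n+2)\int_MB_j^{2^*-2}\phi_j^2\,dv_g\le\Big(\frac n{n+4}+o(1)\Big)\|\phi_j\|^2 .
\end{equation}
It suffices to prove this along a subsequence of any given subsequence. Let $\psi_j=\phi_j/\|\phi_j\|$ and let $\bar\psi$ be its weak limit in $H^1(M)$. Then
\[
\int_M|\nabla(\psi_j-\bar\psi)|^2=1-\E_g(\bar\psi)+o(1)\le1+o(1).
\]
The rescalings of the fixed function $\bar\psi$ tend to zero. Hence $\delta_j^{\frac{n-2}2}\psi_j(\delta_jy)$ converges weakly on bounded sets to some $\psi\in\dot H^1(\R^n)$ with $\int|\nabla\psi|^2\le1$. By \eqref{orth}, $\psi$ satisfies the orthogonality conditions of \eqref{gap}. Rellich's theorem and the fact that $U^{2^*-2}\in L^{n/2}$ give $\int_MB_j^{2^*-2}\psi_j^2\to\int U^{2^*-2}\psi^2$. Now \eqref{coer} follows from \eqref{gap}.

\emph{Step 3: expansion.} We drop the index $j$. By \eqref{orth} with $l=-1$,
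\begin{align*}
\E_g(B+\phi)&=\E_g(B)+2\int_M\mathcal R\phi+\|\phi\|^2,\\
\int_M|B+\phi|^{2^*}&=K+\frac{2^*(2^*-1)}2\int_MB^{2^*-2}\phi^2+O(\delta^n)+o(\|\phi\|^2).
\end{align*}
Since $SK^{2/2^*}=n(n-2)K$ and $(2^*-1)n(n-2)=n(n+2)$, the second line gives
\[
S\|B+\phi\|_{2^*}^2=n(n-2)K+n(n+2)\int_MB^{2^*-2}\phi^2+O(\delta^n)+o(\|\phi\|^2).
\]
We subtract, and use \eqref{coer} and Young's inequality. For some $c>0$ we obtain
\[
0\ge\alpha^{-2}\big(\E_g(\rho)-S\|\rho\|_{2^*}^2\big)\ge\E_g(B)-n(n-2)K+c\|\phi\|^2-C\|\mathcal R\|_{\frac{2n}{n+2}}^2-C\delta^n .
\]
As $\delta^n=o(\mu)$, all the assertions follow from Lemma \ref{bub}.
\end{proof}

\section{The energy of the connection}\label{s4}

We first compute $X_D$ on a bubble. Given a unit vector $e\in E_q$, extend it by parallel transport along the $g_q$-geodesics issuing from $q$.

\begin{lem}\label{up}
We have $X_D(B_{q,\delta}e)=O(\mu)$. If $n\ge6$, then
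\[
X_D(B_{q,\delta}e)=\frac1{4n}|Fe|^2\mu+o(\mu),
\]
where $|Fe|^2$ is evaluated at $q$.
\end{lem}

\begin{proof}
Since $|e|=1$, we have $\langle De,e\rangle=0$. Therefore
\[
X_D(B_{q,\delta}e)=\int_MB_{q,\delta}^2|De|_g^2\,dv_g=\int\chi^2U_\delta^2|De|^2_{g_q}\,dv_{g_q}.
\]
In the radial gauge $D_ie=\frac12y^jF_{ji}(q)e+O(|y|^2)$. The average of $|De|_{g_q}^2$ over the sphere $|y|=r$ is thus $\frac{r^2}{4n}|Fe|^2+O(r^3)$. The claim follows from the definition of $\mu$ and from \eqref{tail}.
\end{proof}

We turn to lower bounds, in the magnetic case. The usual commutator estimate \cite{AHS} controls the field by the whole of $\|Du\|_2$. The version below isolates the part $X_A$. For a smooth $2$-form $\Xi$ and a real function $\rho$, define the $1$-form
\[
V_\Xi(\rho)_k=2\,\Xi_{ik}\nabla_i\rho+\rho\,\nabla_i\Xi_{ik}.
\]
It is linear in $\rho$ and does not depend on $A$.

\begin{lem}\label{comm}
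For every smooth real $1$-form $A$, every smooth $2$-form $\Xi$ and every $u\in H^1(M,\mathbb C)$,
\[
\Big|\int_M\langle dA,\Xi\rangle|u|^2\,dv_g\Big|\le2\,X_A(u)^{1/2}\,\|V_\Xi(|u|)\|_2 .
\]
\end{lem}

\begin{proof}
For smooth $u$ we have $(D_lD_k-D_kD_l)u=i(dA)_{lk}u$. Hence $\langle dA,\Xi\rangle|u|^2=2\operatorname{Im}(\bar u\,\Xi_{lk}D_lD_ku)$, and integration by parts gives
\[
\int_M\langle dA,\Xi\rangle|u|^2=-2\operatorname{Im}\int_M\Big(\Xi_{lk}\overline{D_lu}\,D_ku+(\nabla_l\Xi_{lk})\,\bar u\,D_ku\Big).
\]
By density this identity holds for all $u\in H^1$.

Let $\rho=|u|$. On $\{u=0\}$ both $Du$ and $d\rho$ vanish almost everywhere. Elsewhere $Du=\frac u\rho(d\rho+i\sigma)$ for a real $1$-form $\sigma$, which we extend by zero. Then $X_A(u)=\int_M|\sigma|^2$, and
\[
\operatorname{Im}(\overline{D_lu}\,D_ku)=\sigma_k\nabla_l\rho-\sigma_l\nabla_k\rho,\qquad\operatorname{Im}(\bar uD_ku)=\rho\,\sigma_k .
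\]
The right-hand side of the identity is therefore $-2\int_M\sigma_kV_\Xi(\rho)_k$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The next proposition recovers the constant $\frac1{4n}$ of Lemma \ref{up} as a lower bound. It requires no upper bound on the fields.

\begin{prop}\label{mag}
Let $n\ge6$ and let $(M,g)$ be of positive type. Let $\Phi$ be a smooth $2$-form with $|\Phi|\equiv1$, let $b\ge0$ be continuous, and let $A_j$ be smooth real $1$-forms with $\langle dA_j,\Phi\rangle\ge b$ on $M$. If $u_j\in H^1(M,\mathbb C)$ and $\rho_j=|u_j|$ is of the form \eqref{dec}, with $\alpha_j\to1$, $q_j\to q_0$ and $\delta_j\to0$, then
\[
\liminf_{j\to\infty}\frac{X_{A_j}(u_j)}{\mu_j}\ge\frac{b(q_0)^2}{4n}.
\]
\end{prop}

\begin{proof}
Fix $s\in(0,r_0/2)$. Let $\eta$ be a radial cutoff with $0\le\eta\le1$, equal to $1$ for $|y|\le s$, supported in $|y|<2s$, and with $|\nabla\eta|\le C/s$. In the coordinates centred at $q_j$ set
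\[
m=(\delta_j^2+|y|^2)\,\eta,\qquad\Xi=m\,\Phi .
\]
We drop the index $j$. Below, the constants in $O(s)$ and $O(s^2)$ are independent of $s$ and $j$, while $o(\cdot)$ refers to $j\to\infty$ with $s$ fixed. The weight is chosen because of the identity
\begin{equation}\label{key}
\nabla\big((\delta^2+|y|^2)U_\delta^2\big)=-2(n-3)\,y\,U_\delta^2 .
\end{equation}

\emph{The remainder.} For $\delta\le s$ we have $m\le Cs^2$ and $|\nabla m|\le Cs$. By H\"older's and Sobolev's inequalities, $\|\phi\|_{L^2(|y|<2s)}\le Cs\|\phi\|$. Hence, by \eqref{dec},
\begin{equation}\label{rem}
\|\sqrt m\,\phi\|_2+\|V_\Xi(\phi)\|_2\le Cs^2\|\phi\|=O(s^2)\sqrt\mu .
\end{equation}

\emph{The left-hand side of Lemma \ref{comm}.} Multiply \eqref{key} by $\eta y$ and integrate by parts. The term containing $\nabla\eta$ is $o(\mu)$ by \eqref{tail}, so
\[
n\int mU_\delta^2\,dy=2(n-3)\mu+o(\mu).
\]
In our coordinates $\Lambda_q=1+O(|y|)$ and $g_{ik}=\delta_{ik}+O(|y|)$. Together with \eqref{rem}, this yields
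\[
\int_Mm\rho^2\,dv_g=\Big(\frac{2(n-3)}n+O(s)+o(1)\Big)\mu .
\]
Moreover, since $m\ge0$,
\[
\int_M\langle dA,\Xi\rangle\rho^2\,dv_g\ge\Big(\inf_{|y|<2s}b\Big)\int_Mm\rho^2\,dv_g .
\]

\emph{The right-hand side of Lemma \ref{comm}.} For $|y|\le s$, identity \eqref{key} reads $2m\nabla U_\delta+U_\delta\nabla m=-2(n-3)yU_\delta$. Freezing $\Phi$, $\Lambda_q$ and $g$ at $q$, we get
\[
V_\Xi(B)_k=-2(n-3)\,y^i\Phi_{ik}(q)\,U_\delta+O\big((\delta^2+|y|^2)U_\delta\big).
\]
On $|y|\le s$ the error has squared $L^2$ norm $O(s^2)\mu+O(\delta^6)$, and $\delta^6=o(\mu)$. The annulus $s\le|y|\le2s$ contributes $o(\mu)$ to $\|V_\Xi(B)\|_2^2$, by \eqref{tail}. Since $|\Phi|=1$, the average of $\sum_k(y^i\Phi_{ik}(q))^2$ over the sphere $|y|=r$ is $r^2/n$. Using \eqref{rem} again, we find
\[
\|V_\Xi(\rho)\|_2^2=\Big(\frac{4(n-3)^2}n+O(s)+o(1)\Big)\mu .
\]

We insert these estimates in Lemma \ref{comm}, let $j\to\infty$, and then let $s\to0$. The result is
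\[
\liminf\frac{X_A(u)}\mu\ge b(q_0)^2\,\frac{4(n-3)^2/n^2}{16(n-3)^2/n}=\frac{b(q_0)^2}{4n}.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}\label{s5}

Lemmas \ref{bub} and \ref{up} show that $Y(g,D)\le S$ in every dimension.

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{split} and Lemmas \ref{bub} and \ref{up}, the section $u=B_{q,\delta}e$ satisfies
\[
\E_{g,D}(u)-S\|u\|_{2^*}^2=\frac1{4n}\big(|Fe|^2-c_n|W(q)|^2\big)\mu+o(\mu).
\]
By \eqref{cond} this is negative for small $\delta$. So $Y(g,D)<S$, and Lemma \ref{att} gives a minimizer. Once normalized in $L^{2^*}$, it is a weak solution of \eqref{eq} with $\lambda=Y(g,D)$.
\end{proof}

For $n\ge6$, both nonexistence results follow from one statement.

\begin{prop}\label{non}
Let $n\ge6$ and let $(M,g)$ be of positive type. Let $\Phi$ be a smooth $2$-form with $|\Phi|\equiv1$. Let $b,h\ge0$ be continuous functions with $b^2>c_n|W|^2$ everywhere and $h>0$ almost everywhere. Then there is $T$ with the following property. If a smooth real $1$-form $A$ satisfies $\langle dA,\Phi\rangle\ge b+Th$, then
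\[
\E_{g,A}(u)>S\|u\|_{2^*}^2\qquad\text{for all }u\in H^1(M,\mathbb C)\setminus\{0\}.
\]
\end{prop}

\begin{proof}
Otherwise there are $T_j\to\infty$, forms $A_j$ with $\langle dA_j,\Phi\rangle\ge b+T_jh$, and functions $u_j$ such that $\rho_j=|u_j|$ satisfies $\int_M\rho_j^{2^*}=K$ and
\begin{equation}\label{contra}
\E_g(\rho_j)+X_{A_j}(u_j)\le S\|\rho_j\|_{2^*}^2 .
\end{equation}
Both terms on the left are nonnegative. So $\rho_j$ is bounded in $H^1$ and $X_{A_j}(u_j)$ is bounded. Lemma \ref{comm} with $\Xi=\Phi$ gives $T_j\int_Mh\rho_j^2\le C$. As $h>0$ almost everywhere, it follows that $\rho_j\rightharpoonup0$.

Now Propositions \ref{red} and \ref{mag} apply. Along a subsequence,
\[
\E_g(\rho_j)+X_{A_j}(u_j)-S\|\rho_j\|_{2^*}^2\ge\frac1{4n}\big(b(q_0)^2-c_n|W(q_0)|^2\big)\mu_j-o(\mu_j).
\]
The right-hand side is positive for large $j$, which contradicts \eqref{contra}.
\end{proof}

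\begin{proof}[Proof of Theorem \ref{t2}]
Among the $1$-jets of $1$-forms, the condition $dA=0$ has codimension $\frac{n(n-1)}2>n$. By Thom's transversality theorem there is a smooth $1$-form $A_0$ such that $F_0=dA_0$ vanishes nowhere. Put $\Phi=F_0/|F_0|$. Adding an exact form to $A_0$, we may assume that, in $g$-normal coordinates $y$ at $q$,
\[
(A_0)_k=\tfrac12y^i(F_0)_{ik}(q)+O(|y|^2).
\]

Fix a smooth nondecreasing function $\theta_0$ on $[0,\infty)$, equal to $r^2$ near $0$ and to $1$ for $r\ge1$. Then $r\theta_0'\le C\theta_0$. For small $\varepsilon>0$ let $\theta=\theta_0(|y|/\varepsilon)$, extended by $1$ to all of $M$. With $r=|y|\le\varepsilon$ we have
\[
\langle d\theta\wedge A_0,\Phi\rangle=\frac{\partial_r\theta}r\Big(|F_0(q)|\sum_k\big(y^i\Phi_{ik}(q)\big)^2+O(r^3)\Big)\ge-Cr^2\partial_r\theta\ge-C\varepsilon\theta .
\]
Hence, if $\varepsilon$ is small enough,
\[
h:=\langle d(\theta A_0),\Phi\rangle\ge\tfrac12\theta|F_0|>0\qquad\text{on }M\setminus\{q\}.
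\]
Also $d(\theta A_0)$ vanishes at $q$.

Let $\kappa=\sqrt\beta/|F_0(q)|$ and $A_t=(\kappa+t\theta)A_0$. Then
\[
|dA_t(q)|^2=\beta,\qquad\langle dA_t,\Phi\rangle=\kappa|F_0|+th .
\]
Near $q$ we have $\kappa^2|F_0|^2>c_n|W|^2$, and away from $q$ the function $h$ has a positive lower bound. So for some $t_0>0$ the function $b=\kappa|F_0|+t_0h$ satisfies $b^2>c_n|W|^2$ on $M$. Let $T$ be given by Proposition \ref{non}. The form $A=A_{t_0+T}$ then has the required properties, because $Y(g,A)\le S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $n\ge6$, apply Proposition \ref{non} with $\Phi=dA/|dA|$, $h=|dA|$ and a large constant $b$. Its hypothesis holds for $tA$ as soon as $t$ is large.

Let $n\le5$ and suppose that the inequality fails along a sequence $t_j\to\infty$. Then \eqref{contra} holds with $A_j=t_jA$ and $\int_M\rho_j^{2^*}=K$. Lemma \ref{comm} with $\Xi=dA$ gives $t_j\int_M|dA|^2\rho_j^2\le C$, so $\rho_j\rightharpoonup0$. Since $\mu_j$ is comparable to $\delta_j^{n-2}$, Proposition \ref{red} and \eqref{contra} yield
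\[
\|\phi_j\|^2+X_{A_j}(u_j)\le C\delta_j^{n-2}.
\]
Along a subsequence, $w_j=\delta_j^{-\frac{n-2}2}\rho_j$ therefore converges weakly in $H^1_{\rm loc}(M\setminus\{q_0\})$ to
\[
w=\Lambda_{q_0}\chi\,|y|^{2-n}+\phi_\infty,\qquad\phi_\infty\in H^1(M).
\]
The first summand is not in $L^{2^*}(M)$, so $w\ne0$.

Now let $\zeta\in C_c^\infty(M\setminus\{q_0\})$ be nonnegative. Lemma \ref{comm} with $\Xi=\zeta\,dA$, divided by $\delta_j^{n-2}$, gives $t_j\int_M\zeta|dA|^2w_j^2\le C$. Hence $\int_M\zeta|dA|^2w^2=0$ for every such $\zeta$. As $dA\ne0$ almost everywhere, we get $w=0$, a contradiction.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{att}]
Write $Y=Y(g,D)$. Let $u_j$ be a minimizing sequence with $\|u_j\|_{2^*}=1$. It is bounded in $H^1$, so we may assume that $u_j\rightharpoonup u$ and that $u_j\to u$ in $L^2$ and almost everywhere. Put $v_j=u_j-u$, $\vartheta=\|u\|_{2^*}^{2^*}$ and $a=2/2^*\in(0,1)$. Then
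\[
\E_{g,D}(u_j)=\E_{g,D}(u)+\|Dv_j\|_2^2+o(1),\qquad\|v_j\|_{2^*}^{2^*}\to1-\vartheta,
\]
the second relation being the Brezis--Lieb lemma \cite{BL}.

For every $\varepsilon>0$, Aubin's inequality \cite{A} states that $(S-\varepsilon)\|v\|_{2^*}^2\le\|\nabla v\|_2^2+C_\varepsilon\|v\|_2^2$. We apply it to $|v_j|$ and use Kato's inequality. This gives
\[
Y\ge Y\vartheta^a+S(1-\vartheta)^a .
\]
Since $0\le1-\vartheta^a\le(1-\vartheta)^a$ and $Y<S$, we must have $\vartheta=1$. Thus $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bub}]
By conformal covariance we may work with the function $\chi U_\delta$ and the metric $g_q$. The function is radial and the coordinates are normal, so its gradient has the Euclidean length. By Remark \ref{cnc},
\[
\int(\chi U_\delta)^{2^*}dv_{g_q}=K+O(\delta^n),\qquad\int|\nabla(\chi U_\delta)|^2dv_{g_q}=n(n-2)K+O(\delta^{n-2}).
\]
The average of $R_{g_q}$ over the sphere $|y|=r$ is $-\frac{r^2}{12n}|W(q)|^2+O(r^3)$. Since $c_n=a_n/3$,
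\[
a_n\int R_{g_q}\chi^2U_\delta^2\,dv_{g_q}=-\frac{c_n}{4n}|W(q)|^2\mu+O\Big(\int_{|y|<2r_0}|y|^3U_\delta^2\,dy\Big).
\]
The expansions of $\E_g(B)$ follow from \eqref{tail} if $n\ge6$, and from the order of $\mu$ if $n\le5$.

On radial functions, $\Delta_{g_q}$ differs from the Euclidean Laplacian by $O(|y|^{2n-1})\partial_r$. The terms produced by the cutoff are $O(\delta^{\frac{n-2}2})$ and are supported in $r_0\le|y|\le2r_0$. Hence $|\mathcal R|\le C|y|^2U_\delta$ for $|y|<2r_0$, and $\mathcal R=0$ elsewhere. For $0<s<r_0$, H\"older's inequality gives
\[
\|\mathcal R\|_{\frac{2n}{n+2}}\le C\big\||y|\big\|_{L^n(|y|<s)}\sqrt\mu+C_s\delta^{\frac{n-2}2}\le Cs^2\sqrt\mu+C_s\delta^{\frac{n-2}2}.
\]
This is $O(\sqrt\mu)$ in every dimension. If $n\ge6$ it is $o(\sqrt\mu)$, by \eqref{tail} and because $s$ is arbitrary.
\end{proof}

\end{document}
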